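# A SHORT PROOF OF THE CHI-SQUARE TAIL APPROXIMATION FOR AVERAGE LIKELIHOOD RATIO STATISTICS

Claude

*Autonomous unpublished manuscript*

The average likelihood ratio (ALR) statistic tests for spatial clustering by averaging generalized likelihood ratios over a family of windows. Chan (2009) showed that its null tail in the moderate deviation range is asymptotically that of a single window. We give a short proof. Cases are moved into a window one at a time, and the expected changes in a truncated reciprocal of the statistic form a telescoping sum. Averaged over windows, this sum yields the tail probability together with its constant. The estimates come from Stirling's formula and Bernstein's inequality. The argument allows windows of any shape and, at threshold $c$, allows $e^{o(c)}$ of them in place of $e^{o(c^{1/3})}$.

**1. Introduction.** A common question in spatial epidemiology is whether some unspecified region holds more cases of a disease than its share of the subjects would explain. The spatial scan statistic of Kulldorff [6] computes a generalized likelihood ratio (GLR) for each of many windows and reports the largest. Gangnon and Clayton [4] proposed averaging the ratios instead. The powers of the two procedures are compared in [2–4].

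The null distribution of the maximum depends on how the windows overlap. Chan [2] proved that, to first order, the tail of the average does not: twice its logarithm can be referred to a chi-square table. His proof changes measure for each window, linearizes the GLR scores and splits the rejection region according to a maximizing window. It then confines the fluctuations of the other scores to a thin strip around the boundary of that window and applies a local limit theorem conditionally on the data in the strip. Conditional local limit theorems play a similar role for maxima in [9, 10, 13].

Our proof needs none of these steps. Let $L$ be the average of the ratios and let $G=\min(1,e^{c/2}/L)$. As cases are moved into a fixed window, the conditional mean of $G$ falls from nearly 1 to nearly 0, so its decrements add up to $1+o(1)$. Averaged over windows, the same decrements add up to about $\sqrt{2\pi c}\,e^{c/2}P\{L\ge e^{c/2}\}$. Equating the two expressions gives the theorem.

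Section 2 states the theorem and a version for permutation tests, and Section 3 states the Gaussian analogue. Section 4 discusses related ideas. The proofs are in Section 5, with two elementary lemmas proved in the Appendix.

**2. The ALR test statistic.** We write $\#$ for cardinality, $|D|$ for the volume of a set $D$, $\mathbf 1$ for an indicator and $a\sim b$ for $a/b\to1$. We set $0\log0=0$.

There are $J$ subjects, with locations $\mathbf x=(\mathbf x_1,\dots,\mathbf x_J)$ in $\mathbf R^d$ and labels $X_i=1$ for a case and $X_i=0$ for a control. Under the null law $P_0$, the labels given $\mathbf x$ are independent Bernoulli variables with a common mean $p_0\in(0,1)$. Let $I=\sum_iX_i$ and $p=I/J$, and put

$$\phi(u)=u\log\frac up+(1-u)\log\frac{1-u}{1-p}.$$

If a window $B$ contains $n_B$ subjects, of whom $m_B$ are cases, its two-sided and one-sided log GLR scores are

$$S^{(2)}(B)=n_B\,\phi\Big(\frac{m_B}{n_B}\Big)+(J-n_B)\,\phi\Big(\frac{I-m_B}{J-n_B}\Big),\qquad S^{(1)}(B)=S^{(2)}(B)\mathbf 1_{\{m_B>n_Bp\}}.$$

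Let $\mathcal B$ be a finite nonempty family of windows, which may depend on the locations but not on the labels, and let $N=\#\mathcal B$. The ALR statistics are

$$U^{(k)}_{\mathcal B}=2\log\Big(N^{-1}\sum_{B\in\mathcal B}e^{S^{(k)}(B)}\Big),\qquad k=1,2.$$

2.1. *Moderate deviation tail probabilities.* The assumptions of [2] are as follows.

(A1) The domain $D\subset\mathbf R^d$ is compact and Jordan measurable.

(A2) The locations are independent draws from a density $\lambda$ that is continuous and positive on $D$.

(A3) $\mathcal B\subset\mathcal C:=\{\mathbf v+wA:\mathbf v\in D,\ w_0\le w\le w_1\}$. Here $A$ is a fixed bounded open convex set containing the origin, and $0<w_0\le w_1<(|D|/|A|)^{1/d}$.

It is understood that $|B\cap D|>0$ for every $B\in\mathcal C$, which is automatic when $D$ is the closure of its interior. This convention is implicit in (6.2) of [2]. It cannot be dropped, since a window with $|B\cap D|=0$ almost surely contains no subjects and has score zero.

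We let $J$ and $\mathcal B$ vary with the threshold $c$ in such a way that

$$c\to\infty,\qquad c=o(J),\qquad \log(NJ)=o(c).\tag{2.1}$$

THEOREM 1. *Assume* (A1)–(A3) *and* (2.1). *Then for almost every sequence of locations,*

$$P_0\{U^{(k)}_{\mathcal B}\ge c\mid\mathbf x\}\sim kP\{\chi_1^2\ge c\}/2,\qquad k=1,2.$$

This contains Theorem 1 of [2]. That theorem assumes $\log N=o(c^{1/3})$ and $c\sim\kappa J^s$ with $\kappa>0$ and $0<s<1$, and these conditions imply (2.1).

We use (A1)–(A3) only to keep $n_B/J$ away from 0 and 1. The substance of Theorem 1 is the following statement about permutation $p$-values.

THEOREM 2. *Fix $0<\gamma<1/2$. Let the locations be arbitrary, and let $\mathcal B$ be any family of windows, repetitions allowed, with $\gamma\le n_B/J\le1-\gamma$ for all $B\in\mathcal B$. Under* (2.1), *uniformly over $\gamma\le I/J\le1-\gamma$,*

$$P_0\{U^{(k)}_{\mathcal B}\ge c\mid I,\mathbf x\}\sim kP\{\chi_1^2\ge c\}/2,\qquad k=1,2.$$

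**3. Gaussian scores.** Let $(Z_B)_{B\in\mathcal B}$ be a centered Gaussian vector with unit variances, and let $Z_{B+}=\max(Z_B,0)$. Define $U_Z^{(1)}$ and $U_Z^{(2)}$ like the ALR statistics, with scores $Z_{B+}^2/2$ and $Z_B^2/2$, respectively.

THEOREM 3. *If $c\to\infty$ and $\log N=o(c)$, then whatever the correlations,*

$$P\{U_Z^{(k)}\ge c\}\sim kP\{\chi_1^2\ge c\}/2,\qquad k=1,2.$$

Theorem 2 of [2] is the case in which the $Z_B$ are standardized contrasts of white noise over windows satisfying (A3), and $\log N=o(c^{1/3})$. We do not need Theorem 3 for Theorems 1 and 2. We include it because the telescoping sum here becomes an integral of a derivative, and the mechanism is visible in a single exact identity, (5.8).

**4. Discussion.** Several ingredients of the proof come from earlier work. Summing over windows so that the likelihood ratios cancel against their own average is the device of Yakir and Pollak [13] and Siegmund and Yakir [9], and it also appears in (6.6) of [2]. The fact that two windows with large scores must nearly coincide, our Lemma 2, is a coarse counterpart of Lemma 3(b) of [2]. The reduction of the two-sided case to the one-sided case is taken from (6.7) of [2]. Random swaps and integration by parts are familiar from Stein's method [11]. The step we have not seen elsewhere is the use of the telescoping identity (5.3) to evaluate the tail.

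A similar insensitivity to dependence underlies the Cauchy combination test [7] and the harmonic mean $p$-value [12]. Yang and Xue [14] treat such tests with a growing number of components, under conditions that make simultaneous large values negligible. For overlapping windows, correlations may approach one and simultaneous large scores cannot be neglected. The extensions in [2] to covariates and to unequal weights are not considered here.

**5. Proofs.**

5.1. *Proof of Theorem 2.* We begin with $k=1$. Identify each window with the set of subjects in it. Let $P$ be the law given $I$ and $\mathbf x$, which is uniform on the labelings with $I$ cases. Write

$$t=c/2,\qquad S_B=S^{(1)}(B),\qquad L=N^{-1}\sum_{B}e^{S_B},\qquad \pi_B=\frac{e^{S_B}}{NL},$$

so that $\sum_B\pi_B=1$. Since $P\{\chi_1^2\ge c\}\sim2(2\pi c)^{-1/2}e^{-t}$, we have to show that

$$P\{L\ge e^t\}\sim(2\pi c)^{-1/2}e^{-t}.\tag{5.1}$$

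All estimates below are uniform in $I$, the windows and the labelings, and implied constants depend only on $\gamma$. Put

$$\sigma_B^2=\frac{p(1-p)n_B(J-n_B)}J,\qquad Z_B=\frac{m_B-n_Bp}{\sigma_B},\qquad \Delta_B=\frac{\sqrt c}{\sigma_B},\qquad f_B(m)=P\{m_B=m\}.$$

Then $\sigma_B$ has exact order $\sqrt J$, and $\Delta_B$ has exact order $\varepsilon:=\sqrt{c/J}\to0$. Let $r=\sqrt{c\log(NJ)}$. By (2.1), $r=o(c)$, and $(NJ)^ae^{-r}\to0$ for every fixed $a$. Call $B$ *critical* if $|S_B-t|\le r$, and let $\mathcal H$ be the random family of critical windows.

We use two lemmas, proved in the Appendix. The first concerns a single hypergeometric variable.

LEMMA 1. (a) $P\{S_B\ge u\}\le(J+1)^2e^{-u}$ *for all $u$.*

(b) *If $S_B\le t+r$, changing $m_B$ by one changes $S_B$ by $O(\varepsilon)$. The values of $m_B$ that make $B$ critical form a nonempty interval of integers $[\underline m,\overline m]$. Moreover, $S_B=t-r+o(1)$ at $\underline m$, and $S_B>t+r$ at $\overline m+1$.*

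(c) *If $B$ is critical, then $Z_B\sim\sqrt c$ and $1/f_B(m_B)\sim\sqrt{2\pi}\,\sigma_Be^{S_B}$, and raising $m_B$ by one raises $S_B$ by $(1+o(1))\Delta_B$.*

LEMMA 2. *There is a sequence $\delta\to0$ such that the event*

$$\Omega=\{S_B\le t+r\text{ for all }B\in\mathcal B,\ \text{ and }\ \#(B\triangle C)\le\delta J\text{ for all }B,C\in\mathcal H\}$$

*satisfies $P(\Omega^c)=o(e^{-t}/(NJ))$.*

If $B$ is critical, then $m_B=n_Bp+o(J)$ by Lemma 1(c). So the number of controls inside $B$ and the number of cases outside $B$ both have exact order $J$. A *swap into $B$* picks one of each, independently and uniformly, and exchanges their labels. A superscript $B$ will mark the value of a quantity after this swap.

Given $m_B=m$, the swapped labeling is uniform among those with $m_B=m+1$. Indeed, its law is invariant under permutations within $B$ and within $B^c$, and these act transitively on such labelings.

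*Step 1: telescoping.* Let $y\in[t,t+1]$ and $G=\min(1,e^y/L)$. Fix $B$ and put $h(m)=E(G\mid m_B=m)$. Since $L\ge e^{S_B}/N$,

$$G\le Ne^{y-S_B},\tag{5.2}$$

so $h(\overline m+1)\le Ne^{1-r}\to0$. At the other end, $L\ge e^t$ forces some score to be at least $t$, so Lemma 1 gives

$$1-h(\underline m)\le\frac{P\{L\ge e^t\}}{f_B(\underline m)}\le N(J+1)^2e^{-t}\cdot O(\sqrt J\,e^{t-r})\to0.$$

By the uniformity of the swapped labeling, $E(G^B\mid m_B=m)=h(m+1)$. Therefore

$$E\Big[\mathbf 1_{\{B\in\mathcal H\}}\frac{G-G^B}{f_B(m_B)}\Big]=\sum_{m=\underline m}^{\overline m}[h(m)-h(m+1)]=1+o(1).\tag{5.3}$$

The swap increases $S_B$, so the right side of (5.2) also bounds $G^B$. By Lemma 1(c), the variable inside the expectation in (5.3) is then $O(N\sqrt J\,e^t)$. By Lemma 2 we may restrict the expectation to $\Omega$. Averaging over $B$ gives

$$E\Big[\mathbf 1_\Omega\sum_{B\in\mathcal H}\frac{G-G^B}{Nf_B(m_B)}\Big]\to1.\tag{5.4}$$

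*Step 2: the effect of one swap.* Fix a labeling in $\Omega$ and a window $B\in\mathcal H$, and let $E_*$ denote expectation over the swap alone. We have

$$\frac{L^B}L-1=\sum_{C\in\mathcal B}\pi_C\big(e^{S_C^B-S_C}-1\big).\tag{5.5}$$

Each $m_C$ changes by at most one, so each bracket is $O(\varepsilon)$ by Lemma 1(b). In particular, for some constant $K$,

$$|\log(L^B/L)|\le K\varepsilon\qquad\text{on }\Omega.\tag{5.6}$$

Suppose in addition that $L\ge e^t$. A noncritical window $C$ has $S_C<t-r$, so these windows have total weight $\sum_{C\notin\mathcal H}\pi_C\le e^{-r}$.

If $C$ is critical, then $\#(B\triangle C)\le\delta J$. With probability $1-O(\delta)$, neither swapped subject lies in $B\triangle C$, and then $m_C$ rises by one. By Lemma 1(c), the bracket for $C$ in (5.5) is then $(1+o(1))\Delta_C$. Also $\Delta_C\sim\Delta_B$, because $|n_B-n_C|\le\delta J$. Summing over $C$ gives

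$$E_*|L^B/L-1-\Delta_B|=o(\varepsilon).$$

By (5.6), $L^B/L-1$ and $1-L/L^B$ differ by $O(\varepsilon^2)$. Hence both $E_*(1/L-1/L^B)$ and $E_*|1/L-1/L^B|$ equal $(1+o(1))\Delta_B/L$.

Lemma 1(c) gives $\Delta_B/(NLf_B(m_B))\sim\sqrt{2\pi c}\,\pi_B$, and the critical weights $\pi_B$ sum to $1+o(1)$. Thus, uniformly on $\Omega\cap\{L\ge e^t\}$,

$$\sum_{B\in\mathcal H}\frac{E_*(1/L-1/L^B)}{Nf_B(m_B)}\sim\sum_{B\in\mathcal H}\frac{E_*|1/L-1/L^B|}{Nf_B(m_B)}\sim\sqrt{2\pi c}.\tag{5.7}$$

*Step 3: two choices of $y$.* For $y=t$ we have

$$G-G^B\ge\mathbf 1_{\{L\ge e^t\}}\,e^t(1/L-1/L^B),$$

because $G^B$ is at most $1$ and at most $e^t/L^B$. For $y=t+K\varepsilon$ we have, on $\Omega$,

$$G-G^B\le\mathbf 1_{\{L\ge e^t\}}\,e^y|1/L-1/L^B|,$$

because $u\mapsto\min(1,u)$ is 1-Lipschitz, and $L<e^t$ implies $G=G^B=1$ by (5.6).

Insert each inequality in (5.4) and use (5.7). The first shows that

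$$\sqrt{2\pi c}\,e^tP(\Omega\cap\{L\ge e^t\})$$

is at most $1+o(1)$, and the second shows that it is at least $1+o(1)$. Since $P(\Omega^c)=o(c^{-1/2}e^{-t})$, this proves (5.1).

For $k=2$, note that one of $S^{(1)}(B)$ and $S^{(1)}(B^c)$ equals $S^{(2)}(B)$ and the other is zero. So

$$e^{S^{(2)}(B)}=e^{S^{(1)}(B)}+e^{S^{(1)}(B^c)}-1.$$

Let $\widetilde L$ be the one-sided average over the $2N$ sets $B$ and $B^c$, $B\in\mathcal B$. Then $U^{(2)}_{\mathcal B}\ge c$ exactly when $\widetilde L\ge(e^t+1)/2$. The enlarged family satisfies the hypotheses of the theorem, so by (5.1) this event has probability $(2+o(1))(2\pi c)^{-1/2}e^{-t}$. $\square$

5.2. *Proof of Theorem 1.* The boundary of a convex set has volume zero. By dominated convergence, $\int_{(\mathbf v+wA)\cap D}\lambda$ is therefore continuous on the compact set $D\times[w_0,w_1]$. It is positive because each window meets $D$ in positive volume, and it is less than one because $w_1^d|A|<|D|$. Choose $\gamma>0$ so that all its values, and also $p_0$, lie in $[2\gamma,1-2\gamma]$.

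By the Glivenko–Cantelli theorem of Ranga Rao [8], the empirical measure of an i.i.d. sample from a density on $\mathbf R^d$ converges almost surely to the true law, uniformly over convex Borel sets. So almost surely, for all large $J$, we have $\gamma\le n_B/J\le1-\gamma$ for every $B\in\mathcal C$. Hoeffding's inequality [5] and $c=o(J)$ give

$$P_0\{|I/J-p_0|>\gamma\mid\mathbf x\}\le2e^{-2\gamma^2J}=o(c^{-1/2}e^{-c/2}).$$

Now average the conclusion of Theorem 2 over $I$. $\square$

5.3. *Proof of Theorem 3.* Let $S_B=Z_{B+}^2/2$ and $r=\sqrt{c\log(Nc)}$. Define $t$, $L$, $\pi_B$ and $\mathcal H$ as in Section 5.1, and let $G=\min(1,e^t/L)$.

Fix $B$ and write $Z_C=\rho_{BC}Z_B+R_C$, where $\rho_{BC}$ is the correlation and the vector $(R_C)$ is independent of $Z_B$. With $(R_C)$ fixed, $G$ is a locally Lipschitz function of $z=Z_B$ that tends to $0$ as $z\to\infty$. Its derivative is, almost everywhere,

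$$-\mathbf 1_{\{L\ge e^t\}}\frac{e^t}L\sum_C\pi_C\rho_{BC}Z_{C+}.$$

Integrate over $z>0$, using $dz=\sqrt{2\pi}\,e^{z^2/2}P\{Z_B\in dz\}$. Then take expectations over $(R_C)$ and average over $B$. The result is

$$N^{-1}\sum_BE(G\mid Z_B=0)=\sqrt{2\pi}\,e^tE\big[V\mathbf 1_{\{L\ge e^t\}}\big],\qquad V=\sum_{B,C}\pi_B\pi_C\rho_{BC}\mathbf 1_{\{Z_B>0\}}Z_{C+}.\tag{5.8}$$

Fubini's theorem applies because the absolute values of the terms of $V$ sum to at most $\max_CZ_{C+}$. Since $\operatorname{Var}R_C\le1$, the left side of (5.8) lies between $1-Ne^{-t}$ and $1$.

Let $\Omega$ be the event that $S_B\le t+r$ for all $B$ and that $\rho_{BC}\ge1-4r/t$ for all $B,C\in\mathcal H$. The Gaussian tail bound, applied to $Z_B$ and to $Z_B+Z_C$, gives

$$P(\Omega^c)\le Ne^{-t-r}+N^2e^{-(t-r)/(1-2r/t)}\le2N^2e^{-t-r}=o(c^{-1/2}e^{-t}).$$

Splitting according to whether $\max_CZ_{C+}$ exceeds $2\sqrt t$, we obtain

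$$E(|V|\mathbf 1_{\Omega^c})\le2\sqrt t\,P(\Omega^c)+Ne^{-2t}=o(e^{-t}).$$

On $\Omega\cap\{L\ge e^t\}$ the noncritical windows have total weight at most $e^{-r}$, so $V\sim\sqrt c$ uniformly there. Thus (5.8) yields (5.1). The case $k=2$ follows as in Section 5.1, with $-Z_B$ playing the part of $B^c$. $\square$

## APPENDIX: PROOFS OF LEMMAS 1 AND 2

Let $\widetilde P$ make the labels independent Bernoulli variables with mean $p$, where $I$ and $p=I/J$ are held fixed. Since $I$ is the mode of the binomial law of $\sum_iX_i$, we have $\widetilde P\{\sum_iX_i=I\}\ge1/(J+1)$. Consequently,

$$P(F)\le(J+1)\,\widetilde P\Big(F\cap\Big\{\sum_iX_i=I\Big\}\Big)\qquad\text{for every event }F.\tag{A.1}$$

PROOF OF LEMMA 1. Drop the subscript from $n_B$ and $\sigma_B$, and let $\mu=np$. When $m_B=m$, the two-by-two table of label against membership in $B$ has entries

$$(a_1,a_2,a_3,a_4)=(m,\ n-m,\ I-m,\ J-n-I+m).$$

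Their values $e_1,\dots,e_4$ at $m=\mu$ are all at least $\gamma^2J$. Put $s(m)=\sum_ja_j\log(a_j/e_j)$, so that $S_B=s(\max(m_B,\mu))$.

(a) We have

$$\widetilde P\Big\{m_B=m,\ \sum_iX_i=I\Big\}=\binom nm\binom{J-n}{I-m}p^I(1-p)^{J-I}.$$

This equals $e^{-s(m)}$ times the product of two binomial probabilities, with success rates $m/n$ and $(I-m)/(J-n)$. So $f_B(m)\le(J+1)e^{-s(m)}$ by (A.1). Now use $S_B\le s(m_B)$ and sum over at most $J+1$ values of $m$.

(b) and (c). Treat $m$ as a real variable. Then

$$s(\mu)=s'(\mu)=0,\qquad s''(m)=\sum_j1/a_j>0,\qquad s''(\mu)=\sigma^{-2}.$$

Let $z=(m-\mu)/\sigma$. For $0<z\le3\sqrt c$ we have $m-\mu=o(J)$, so $a_j\sim e_j$ and $s''(m)\sim\sigma^{-2}$. Integrating gives

$$s'(m)\sim z/\sigma=O(\varepsilon),\qquad s(m)\sim z^2/2.\tag{A.2}$$

As $s$ increases to the right of $\mu$ and $t+r\sim c/2$, the condition $S_B\le t+r$ forces $Z_B\le2\sqrt c$. So by (A.2), as $m_B$ increases, $S_B$ climbs from $0$ past $t+r$ in steps of size $O(\varepsilon)=o(1)$. This proves (b).

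If $B$ is critical, then $S_B\sim c/2$. Hence (A.2) gives $Z_B\sim\sqrt c$ and $s'\sim\Delta_B$ on $[m_B,m_B+1]$. Finally, Stirling's formula gives, at $m=m_B$,

$$f_B(m)=\frac{n!\,(J-n)!\,I!\,(J-I)!}{J!\,a_1!\,a_2!\,a_3!\,a_4!}\sim\Big(\frac{n(J-n)I(J-I)}{2\pi J\,e_1e_2e_3e_4}\Big)^{1/2}e^{-s(m)}=\frac{e^{-s(m)}}{\sqrt{2\pi}\,\sigma}.\qquad\square$$

PROOF OF LEMMA 2. By Lemma 1(a), the probability that some score exceeds $t+r$ is at most $N(J+1)^2e^{-t-r}=o(e^{-t}/(NJ))$.

Next fix $0<\delta<1$, and let $B$ and $C$ satisfy $\#(B\triangle C)>\delta J$. When $\sum_iX_i=I$,

$$Z_B=\sigma_B^{-1}\sum_i(\mathbf 1_{\{i\in B\}}-n_B/J)(X_i-p).$$

Use this formula to define $Z_B$ under $\widetilde P$, where it has mean $0$ and variance $1$. For $i\in B\triangle C$, the coefficients of $X_i-p$ in $Z_B$ and $Z_C$ have opposite signs, and each is at least $2\gamma/\sqrt{Jp(1-p)}$ in absolute value. With $\eta=4\gamma^2\delta$, it follows that under $\widetilde P$,

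$$\operatorname{Var}(Z_B-Z_C)\ge4\eta,\qquad\operatorname{Var}(Z_B+Z_C)=4-\operatorname{Var}(Z_B-Z_C)\le4(1-\eta).$$

If both windows are critical, Lemma 1(c) gives $Z_B+Z_C\ge w$ for a nonrandom $w\sim2\sqrt c$.

We now apply Bernstein's inequality ([1], Chapter 2). It states that a sum of independent centered variables, each bounded in absolute value by $M$ and with total variance at most $v$, is at least $w$ with probability at most $\exp\{-w^2/(2v+2Mw/3)\}$. Here $v=4(1-\eta)$ and $M=O(J^{-1/2})$, so $Mw=o(1)$. By (A.1), the probability that some such pair of windows is critical is at most

$$N^2(J+1)\exp\{-(1+o(1))\,t/(1-\eta)\}.$$

By (2.1), this is below $e^{-t-r}=o(e^{-t}/(NJ))$ for all large $c$. Since that holds for every fixed $\delta$, it also holds when $\delta\to0$ slowly enough. $\square$
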